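\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lm}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\numberwithin{equation}{section}

\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\cN{\mathcal{N}}
\def\QQ{\mathbb{Q}}
\def\rr{\overline{\mathcal{R}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Irreducibility of Prym-Brill-Noether loci of negative expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For genus $g=\frac{r(r+1)}{2}+1-c$ with $0\leq c\leq \frac{r}{200}-1$, we prove that the Prym curves with $V^r(C,\eta)\neq\emptyset$ form a locus of codimension $c$ in $\cR_g$, and that the universal Prym-Brill-Noether locus $\cV^r_g$ has a unique irreducible component whose image has this codimension. We also show that the Prym-Brill-Noether divisor is irreducible for every $r\geq 3$.
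\end{abstract}

\section{Introduction}

A point $[C,\eta]$ of the moduli space $\cR_g$ of complex Prym curves determines an \'etale double cover $\widetilde{C}\rightarrow C$. Building on Mumford's description of the Prym theta divisor in \cite{Mum74}, Welters introduced in \cite{Wel85} the loci
\[V^r(C,\eta)=\left\{L\in \mathrm{Pic}^{2g-2}(\widetilde{C}) \ | \ \mathrm{Nm}(L)\cong\omega_C,\ h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \ (\mathrm{mod}\ 2)\right\}.\]
They are the fibres of the universal Prym-Brill-Noether locus $\cV^r_g\rightarrow\cR_g$, and their expected dimension is $-c$, where
\[c=\frac{r(r+1)}{2}+1-g.\]

The general Prym curve is well understood. By \cite{Wel85} and \cite{Ber87}, the space $\cV^r_g$ dominates $\cR_g$ exactly when $c\leq 0$. The dominant component is unique, by Debarre \cite{Deb00} for $c<0$ and by Bud \cite{Bud21} for $c=0$. For covers of curves with a special pencil we refer to \cite{JP21} and \cite{Jen26}.

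When $c>0$, the image of $\cV^r_g$ is a locus of special Prym curves, and much less is known. For $c=1$ it gives a divisor, which is studied in \cite{Bud24} and applied there to the birational geometry of Prym moduli spaces. In the classical setting, Eisenbud and Harris \cite{EH89} proved that the Brill-Noether divisor is irreducible, and Edidin \cite{Edi93} studied codimension two. In higher codimension, limit linear series produce \emph{some} component of the expected dimension, see \cite{Pfl23}. The difficulty in controlling \emph{all} components is that a given one need not contain, in its closure, a curve on which we can compute. We overcome this for $c$ up to a constant multiple of $\sqrt{g}$.

\begin{trm}\label{main}
Let $g=\frac{r(r+1)}{2}+1-c$. Assume that $0\leq c\leq\frac{r}{200}-1$, or that $c=1$ and $r\geq3$. Then the image in $\cR_g$ of every irreducible component of $\cV^r_g$ has codimension at least $c$, and equality holds for exactly one component. This component has dimension $3g-3-c$, and its general point satisfies $h^0(\widetilde{C},L)=r+1$.
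\end{trm}

The case $c=0$ is the theorem of \cite{Bud21}, and the case $c=1$ is the Prym counterpart of \cite{EH89}. We make no claim about components whose image has codimension greater than $c$, and we have not optimized the constant $200$.

The proof has three parts. First, the positivity of the Hodge bundle and homological stability force every subvariety of small codimension to contain degenerations in which most of the curve is prescribed. Second, we use these degenerations to show that special linear series are unobstructed in small codimension. Here we combine the Gaussian map of Arbarello and Cornalba \cite{AC81} and the method of \cite{EH83} with a count of transcendence degrees. Third, we use genus two moves, in the spirit of \cite{EH87}, to connect any component to a standard chain with torsion points. We pass from Prym curves to pointed curves through the boundary divisor $\Delta_1\subseteq\rr_g$, as in \cite{Bud21}.

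All moduli spaces are viewed as stacks, and local arguments take place on \'etale charts.

\section{Subvarieties of small codimension}

Our goal in this section is to show that a subvariety of small codimension reaches prescribed boundary strata. We use the class $\lambda_n\lambda_{n-1}$ on $\overline{\cM}_n$, whose pullback to the normalization of each boundary divisor is zero, see \cite{Fab99}.

\begin{lm}\label{nonzero}
If $Z\subseteq\cM_n$ is closed and irreducible of codimension $k\leq n-3$, then $[Z]\neq0$ in $H^{2k}(\cM_n,\QQ)$.
\end{lm}

\begin{proof}
If $[Z]=0$, then by mixed Hodge theory $[\overline{Z}]$ is pushed forward from the normalization of the boundary. It is therefore enough to prove that
\begin{equation}\label{positive}
\int_{\overline{Z}}\lambda_n\,\lambda_{n-1}\,\lambda_1^{\,n-2-k}>0.
\end{equation}
This number is the integral over $Z$ of the corresponding forms for the Hodge metric, see \cite{CKS86} and \cite[Section 5]{Kol87}. By Mumford's relation $c(\mathbb{E})c(\mathbb{E}^\vee)=1$, the class $\lambda_j$ is also the $j$-th Segre class of the Hodge bundle. At a point $[C]$, the Segre form is a positive multiple of the average of $\theta_\omega^{\,j}$ over the unit vectors $\omega\in H=H^0(C,\omega_C)$, where $\theta_\omega$ is the curvature in the direction $\omega$, see \cite{Gul12}. The $(1,1)$-form $\theta_\omega$ is semipositive, and its kernel is the annihilator of $\omega H\subseteq H^0(\omega_C^2)$. Hence the integrand of \eqref{positive} is non-negative.

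Let $[C]\in Z$ be general and let $U\subseteq H^0(\omega_C^2)$ be the $k$-dimensional conormal space of $Z$. The curve $C$ is not hyperelliptic, so the form representing $\lambda_1$ is positive definite at $[C]$. It remains to find $\omega,\omega'$ such that $\omega H+\omega'H$ has dimension $2n-1$ and meets $U$ trivially.

Take $\omega$ general and choose $k$ of its zeros. They are $k$ general points of $C$, so no non-zero element of $U$ vanishes at all of them. Let $\omega'$ be a form vanishing at these points and not proportional to $\omega$. Then $(\omega H+\omega'H)\cap U=0$. By the general position theorem, a form not proportional to $\omega$ vanishes at no more than $n-2$ of its zeros. Thus $\omega\alpha=\omega'\beta$ forces $\beta$ to vanish at $n$ zeros of $\omega$, and so to be proportional to $\omega$. This gives $\dim(\omega H+\omega'H)=2n-1$.
\end{proof}

We need two stability theorems. By \cite{Har85} and \cite{Bol12}, the inclusion of a genus $h$ surface with boundary into a larger surface induces an isomorphism on $H_j$ of the mapping class groups for $j\leq\frac{2h-2}{3}$. The Gysin sequence extends this to surfaces with a marked point. By Putman's theorems on level structures \cite{Put12}, \cite{Put25}, the pullback $H^j(\cM_g,\QQ)\rightarrow H^j(\cR_g,\QQ)$ is an isomorphism if $g\geq2j^2+7j+2$, or if $j=2$ and $g\geq5$.

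\begin{prop}\label{reach}
Let $h\geq3k+2$ and let $T$ be any stable pointed curve of compact type.
\begin{enumerate}
\item Let $n=h+g(T)$ and let $Z\subseteq\cM_{n,1}$ be closed and irreducible of codimension $k$. Then $[Y\cup_qT,p]\in\overline{Z}$ for some $[Y,p,q]\in\cM_{h,2}$.
\item Let $g=h+g(T)$, with $g\geq8k^2+14k+2$ or $k=1$, and let $\eta_T$ be a line bundle of order two on $T$. Let $Z\subseteq\cR_g$ be closed and irreducible of codimension $k$. Then the points $[Y,q]\in\cM_{h,1}$ with $[Y\cup_qT,\OO_Y,\eta_T]\in\overline{Z}$ form a non-empty locus of codimension at most $k$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $[Z]\neq0$, because the push-forward of $[Z]$ or of $\psi\cdot[Z]$ to the moduli space of unpointed curves is a positive multiple of the class of the image of $Z$. In the second case, $[Z]$ is moreover pulled back from $\cM_g$.

Let $B$ be the moduli space of the pointed curves $Y$ together with a tangent direction at $q$. Plumbing the nodes of $Y\cup_qT$ gives, up to homotopy, a map from $B$ to $\cM_{n,1}$, respectively to $\cR_g$. By stability, the pullback of $[Z]$ to $B$ is non-zero. If no curve $Y\cup_qT$ belonged to $\overline{Z}$, then every compact cycle in $B$, plumbed with small enough parameters, would avoid $Z$. The pullback would then vanish, a contradiction. The bound on the codimension holds because $\rr_g$ is smooth.
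\end{proof}

\section{Linear series on pointed curves}

Let $(X,p)$ be a smooth pointed curve of genus $n$ and let $(L,V)$ be a $g^r_d$ on it. We list its vanishing orders at $p$ decreasingly, $a_0>\cdots>a_r$, and define its \emph{shape} $\mu=(\mu_0\geq\cdots\geq\mu_r)$ by
\[a_i=d-n+\mu_i-i.\]
The entries may be negative. The shape is unchanged by adding base points at $p$, so $d$ plays no role and we take it large. The pointed Brill-Noether number is $n-|\mu|$, where $|\mu|=\sum\mu_i$.

Let $\cG^\mu_n\rightarrow\cM_{n,1}$ be the space of series of shape exactly $\mu$. All its components have dimension at least $4n-2-|\mu|$. We call a series \emph{regular} if $\cG^\mu_n$ is smooth of this dimension at the corresponding point.

By a \emph{tensor} we mean an element $\xi=\sum s_j\otimes t_j$, where the $s_j$ are rational sections of $L$ and the $t_j$ are rational sections of $\omega_X\otimes L^{-1}$. We call it \emph{null} if $\xi\neq0$ and
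\[\sum s_jt_j=\sum s_j't_j=0,\]
that is, if it vanishes to order at least two along the diagonal of $X\times X$.

At a point $x$, choose a coordinate $z$ and generators $e$ and $e^{-1}dz$ of the two line bundles. Then $\xi$ becomes a Laurent series in $z_1,z_2$. Its lowest total degree is denoted $\ord_x\xi$, and its part of that degree is the \emph{leading form}, well defined up to a scalar. The leading form of a null tensor of rank at most $R$ has at most $R$ terms. It has at least three terms, being divisible by $(z_1-z_2)^2$. If $\xi$ is written in bases whose elements have distinct orders at $x$, then $\ord_x\xi$ is the least order of a term which occurs.

\begin{lm}\label{obstruction}
A series $(L,V)$ is regular if and only if there is no null tensor $\xi$ satisfying
\begin{equation}\label{allowed}
\xi\in V\otimes H^0(X\setminus p,\ \omega_X\otimes L^{-1}),\qquad \ord_p\xi\geq0.
\end{equation}
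If $\varphi\in H^0(\omega_X^2(p))$ annihilates the image of the tangent space of $\cG^\mu_n$ at $(L,V)$, then some tensor as in \eqref{allowed} has $\sum s_jt_j=0$ and $\sum t_j\,ds_j=\varphi$.
\end{lm}

\begin{proof}
Let $\Sigma$ be the sheaf of differential operators of order at most one on $L$ whose symbol vanishes at $p$. The first order deformations of $(X,p,L)$ form the space $H^1(\Sigma)$. Choose a basis $s_i$ of $V$ with $\ord_ps_i=a_i$. The obstruction to deforming the series with its shape is the map
\[H^1(\Sigma)\rightarrow\bigoplus_iH^1(L(-a_ip)),\qquad D\mapsto(Ds_i)_i,\]
and the series is regular exactly when this map is surjective. The dual map sends $(t_i)\in\bigoplus H^0(\omega_X\otimes L^{-1}(a_ip))$ to the first order jet of $\sum s_i\otimes t_i$ along the diagonal. These tensors are precisely those in \eqref{allowed}, and both assertions follow by duality.
\end{proof}

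\begin{lm}\label{elliptic}
Let $E$ be an elliptic curve defined over $\QQ$, let $v$ be its origin and let $u\in E(\mathbb{C})$ be a non-torsion point. Let $\deg L=0$, let $\xi$ be a null tensor with poles only at $u$ and $v$, and put $N=\ord_v\xi$. Then $\ord_u\xi\leq-N-2$.

Assume that equality holds and that $N\geq2$. Let $F$ be the field generated by the ratios of the coefficients of the leading form at $v$.
\begin{enumerate}
\item Up to a scalar, the leading form at $u$ is algebraic over $F(u)$.
\item If $L=\OO_E(\kappa v-\kappa u)$ with $\kappa\in\mathbb{Z}$ and $u$ is not algebraic over $F$, then $\xi$, viewed as a function on $E\times E$, is symmetric.
\end{enumerate}
\end{lm}

\begin{proof}
Call $L$ \emph{special} if it has the form $\OO_E(\kappa v-\kappa u)$. If $L$ is not special, its sections over $E\setminus\{u,v\}$ have a basis $(s_a)_{a\in\mathbb{Z}}$, where $s_a$ has order $a$ at $v$ and order $-a-1$ at $u$. There is a similar basis $(t_b)$ for $L^{-1}$. If $L$ is special, we identify the sections of both bundles with functions. We then have a basis $s_a=t_a$ with the same orders, except that $s_0=1$ and that $s_{-1}$ has simple poles at both points. We normalize all leading coefficients at $v$ to be $1$.

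Among the at least three terms $s_a\otimes t_b$ of $\xi$ with $a+b=N$, one has $a,b\neq0$. This proves the inequality.

Now assume equality. We write $b=N-a$ and let $c_a\in F$ be the coefficient of $s_a\otimes t_b$, after scaling $\xi$. We have $\sum c_a=\sum ac_a=0$. Let $\zeta$ be the Weierstrass zeta function of $E$.

Suppose $L$ is not special, and let $l\in E$ be the corresponding point. The orders at $u$ and $v$ force $\xi=\sum c_as_a\otimes t_b$. The remaining zeros of $s_a$ and $t_b$ are $l+(a+1)u$ and $-l+(b+1)u$. The coefficient of $z^{N+1}$ in $\sum c_as_at_b=0$ therefore gives
\[\sum_ac_a\Big(\zeta\big(l+(a+1)u\big)-\zeta\big(l+(a-N-1)u\big)\Big)=0.\]
The left side is an elliptic function of $l$, and it has a pole coming from the largest $a$ with $c_a\neq0$. So, for given $c_a$ and $u$, only finitely many $L$ satisfy the algebraic condition $\sum c_as_at_b=0$. Hence $L$ and $\xi$ are algebraic over $F(u)$.

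Suppose $L$ is special. The orders at $u$ and $v$ now force $c_{-1}=c_{N+1}=0$ and
\[\xi=\sum c_as_a\otimes s_b+x\,s_{N+1}\otimes1+y\,1\otimes s_{N+1}\]
for some scalars $x,y$. The equation
\begin{equation}\label{derivative}
\sum c_as_a's_b+x\,s_{N+1}'=0
\end{equation}
determines $x$, and the transposed equation determines $y$. This finishes the proof of the first assertion. It also shows that $\xi$ is symmetric as soon as $c_a=c_{N-a}$ for all $a$.

For $a\neq-1$ we have $s_a=z^a(1+\alpha_az+\cdots)$, with $\alpha_a=(a+1)\zeta(u)-\zeta((a+1)u)$. Since $s_N$ and $s_{N+1}$ span $H^0(\OO_E((N+2)u-Nv))$, we get
\[s_as_b=s_N+(\alpha_a+\alpha_b-\alpha_N)s_{N+1}.\]
Taking in \eqref{derivative} the coefficient of $z^N$ at $v$, and the pole of order $N+3$ at $u$, we obtain
\begin{align*}
\sum c_a\big((a+1)\alpha_a+a\alpha_b\big)+(N+1)x&=0,\\
\sum c_a(a+1)(\alpha_a+\alpha_b)+(N+2)x&=0.
\end{align*}
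Eliminating $x$ gives $\sum c_a\big((a+1)\alpha_a-(b+1)\alpha_b\big)=0$. We rewrite this as
\[\sum_{j\neq0}f_j\phi_j(u)=0,\qquad f_j=c_{j-1}-c_{N+1-j},\qquad\phi_j(u)=j^2\zeta(u)-j\zeta(ju).\]
The $\phi_j$ are rational functions on $E$ defined over $\QQ$, with $\phi_{-j}=\phi_j$ and $\phi_1=0$. For $j\geq2$ their poles show that they are linearly independent. If $u$ is not algebraic over $F$, we deduce $f_{-j}=-f_j$ for $j\geq2$. By definition $f_{N+2-j}=-f_j$, so $\sum f_j=0$. As $f_0=0$, we also get $f_{-1}=-f_1$. Thus $f$ is periodic with period $N+2$. It has finite support, so $f=0$ and $\xi$ is symmetric.
\end{proof}

We now consider crude limit linear series \cite{EH86} on a \emph{chain} $X_1\cup\cdots\cup X_m$. Each $X_j$ is smooth with two points $u_j,v_j$, the point $v_j$ is glued to $u_{j+1}$, and $p=u_1$. The \emph{shape at $u_j$} is computed from the $X_j$-aspect, using the genus of $X_j\cup\cdots\cup X_m$ in place of $n$.

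Let $\mu$ and $\nu$ be the shapes at $u_j$ and $u_{j+1}$. The $X_j$-aspect contains, for each $i$, a non-zero section vanishing to order at least $a_i$ at $u_j$ and at least $b_i$ at $v_j$, where
\begin{equation}\label{ab}
a_i+b_i=d-g(X_j)+\mu_i-\nu_i.
\end{equation}
In particular $\mu_i-\nu_i\leq g(X_j)$. Suppose that $X_j$ is elliptic and $u_j-v_j$ is not torsion. Then $\mu_i-\nu_i=1$ forces the line bundle to be $\OO(a_iu_j+(d-a_i)v_j)$, which happens for at most one $i$. Hence
\begin{equation}\label{onebox}
|\mu|\leq|\nu|+1.
\end{equation}
If equality holds, then $\nu$ is obtained from $\mu$ by removing one box, the series is refined at $v_j$, and we call $X_j$ \emph{tight}.

\begin{prop}\label{unobstructed}
Let $Z\subseteq\cM_{n,1}$ be closed and irreducible of codimension $k$, and assume $n\geq24(k+1)R$. On a general $[X,p]\in Z$, every series with $\dim V\leq R$ and $|\mu|\geq n$ is regular.
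\end{prop}

\begin{proof}
There are finitely many shapes to consider. Suppose that for one of them the general point of $Z$ carries a series which is not regular. Put $h=3k+2$ and $m=n-h$. Let $T=E_1\cup\cdots\cup E_m$ be a chain of copies of an elliptic curve defined over $\QQ$, in which each $v_j$ is the origin and the points $u_j$ are algebraically independent over $\QQ$.

By Proposition \ref{reach} and Lemma \ref{obstruction}, there is a family over $\mathbb{C}[[t]]$ whose generic fibre carries such a series and a null tensor $\xi$ as in \eqref{allowed}, and whose special fibre is $Y\cup T$. Here $Y$ is smooth of genus $h$, it contains $p$, and its point $v_0$ is glued to $u_1$. We extend $L$ so that it has degree zero on each $E_j$. After multiplication by a suitable power of $t$, the tensor $\xi$ specializes on any given component to a null tensor of rank at most $R$, with poles only at the nodes and at $p$. We call these tensors $\xi_0$ on $Y$ and $\xi_j$ on $E_j$, and we put $N_j=\ord_{v_j}\xi_j$.

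\emph{The orders $N_j$.} Write the node $v_{j-1}=u_j$ as $zw=t^\epsilon$, where $w$ is the coordinate on $E_j$. Using a generator of $L$ and the form $dz/z$, expand $\xi=\sum\gamma_{ab}(t)z_1^az_2^b$. The tensor $\xi_{j-1}$ consists of the terms minimizing $\val\gamma_{ab}$, and $\xi_j$ of those minimizing $\val\gamma_{ab}+\epsilon(a+b)$. The degree $a+b$ of a term of the second kind is at most that of any term of the first kind. This says that
\[\ord_{u_j}\xi_j\geq-N_{j-1}-2.\]
If equality holds, the two leading forms at this node consist of the same terms. Together with Lemma \ref{elliptic}, the inequality gives $N_j\leq N_{j-1}$.

Writing $\xi_0$ in bases whose elements have distinct orders at both $p$ and $v_0$, we see that $\ord_p\xi_0+N_0\leq2h-2$. Since $\xi_m$ has no pole at $v_m$, we conclude that
\[2h-2\geq N_0\geq N_1\geq\cdots\geq N_m\geq2.\]
Call $E_j$ \emph{level} if $N_j=N_{j-1}$. Fewer than $2h$ of the $E_j$ are not level, and the level ones form fewer than $2h$ runs of consecutive components. On a level component we are in the equality case of Lemma \ref{elliptic}.

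\emph{Tight components.} By \eqref{ab}, the shape at $u_1$ has size at least $n-hR$. The vanishing orders at $v_m$ define, through \eqref{ab}, a final shape whose entries are all at most $0$. By \eqref{onebox}, at most $hR$ of the $E_j$ are not tight. On a tight component we have $L_{|E_j}=\OO(\kappa_jv_j-\kappa_ju_j)$, where $\kappa_j=d-a_i$ and $i$ is the row of the removed box. The vanishing orders at $u_{j+1}$ are then $a_i$ and the numbers $a_l+1$ for $l\neq i$. They do not include $a_i+1$. So
\begin{equation}\label{kappa}
\kappa_{j+1}\neq\kappa_j-1\quad\text{whenever $E_j$ and $E_{j+1}$ are tight.}
\end{equation}

\emph{Symmetric components.} Consider a run of $\ell$ level components, of which $e$ are tight with $\xi_j$ not symmetric. Start with the field of the leading form at the last point $v_j$ of the run. It has transcendence degree at most $R-1$. Go backwards through the run, adjoining the points $u_j$ and passing to algebraic closures. By Lemma \ref{elliptic}, each successive leading form is defined over the field obtained so far, and $e$ of the steps do not increase the transcendence degree. The final field contains $\ell$ independent points, so $\ell\leq R-1+\ell-e$, that is, $e\leq R-1$.

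Therefore, with at most $2h+hR+2h(R-1)=3hR$ exceptions, $E_j$ is level and tight and $\xi_j$ is symmetric. Two consecutive components $E_j,E_{j+1}$ cannot both have these properties. Indeed, the exponents of $z_1$ in the leading form at their common node would be symmetric about $\kappa_j+\frac{N_j}{2}$ because of $\xi_j$, and about $\kappa_{j+1}+\frac{N_j}{2}+1$ because of $\xi_{j+1}$. This contradicts \eqref{kappa}.

It follows that $m\leq6hR+1$. Then $n\leq8hR<24(k+1)R$, against our assumption.
\end{proof}

\begin{cor}\label{bound}
Let $[X,p]$ be general in an irreducible subvariety of $\cM_{n,1}$ of codimension $k$, with $n\geq24(k+1)(r+2)$. Then every series on $X$ with at most $r+2$ sections has $|\mu|\leq n+k$. The $g^r_d$'s with $|\mu|=n+k$ are regular and finite in number. They satisfy $\mu_r\geq0$ and $V=H^0(L(-a_rp))$.
\end{cor}

\begin{proof}
The inequality and the finiteness follow from Proposition \ref{unobstructed} by counting dimensions. By Riemann-Roch, the $r+1$ sections of $L$ of highest orders at $p$ have shape at least $(\max(\mu_i,0))_i$, so maximality of $|\mu|$ gives $\mu_r\geq0$. If $h^0(L(-a_rp))\geq r+2$, the $r+2$ sections of highest orders have shape at least $(\mu_0,\ldots,\mu_r,\mu_r+1)$, which is too large.
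\end{proof}

\begin{lm}\label{dominant}
Let $\nu=(\nu_0,\ldots,\nu_r)$ be a partition of $n$. If a component of $\cG^\nu_n$ has image of codimension $k$ in $\cM_{n,1}$ and $n\geq24(k+1)(r+2)$, then $k=0$.
\end{lm}

\begin{proof}
Suppose $k>0$ and let $[X,p]$ be general in the image. Take an irreducible component of the fibre over it. It has dimension at least $k$.

Assume first that $L$ is constant on it. Then $V$ moves in a Schubert cell of dimension at least $k$ of the Grassmannian of $H^0(L(-a_rp))$. So the $r+1$ sections of highest orders have a shape of size at least $n+k$. As in the previous proof, one more section gives a shape of size greater than $n+k$, contradicting Corollary \ref{bound}.

Hence there is a smooth complete curve $B$, mapping to the closure of the fibre in $G^r_d(X)$, along which $L$ varies. Fix a non-zero conormal vector $\varphi$ of the image at $[X,p]$. By Lemma \ref{obstruction} and Proposition \ref{unobstructed}, over the generic point of $B$ there is a tensor $\xi$ as in \eqref{allowed} with $\sum s_jt_j=0$ and $\sum t_j\,ds_j=\varphi$. It has no poles on $B$, because the leading coefficient of a pole would be a null tensor for a series with $|\mu|\geq n$.

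Let $\mathcal{L}$ be the universal line bundle on $X\times B$. For general $x,y\in X$, we obtain a non-zero section $\xi(x,y)$ of $\mathcal{L}_x\otimes\mathcal{L}_y^{-1}$ on $B$. This line bundle has degree zero, and it is non-trivial since $L$ varies. This is a contradiction.
\end{proof}

\section{Chains of elliptic curves}

We recall the following facts from \cite[Theorem 3.3]{EH86} and \cite{LO19}. Over a versal deformation of a curve of compact type there is a proper scheme of crude limit linear series. After imposing ramification at a marked point, each component has dimension at least that of the base plus the Brill-Noether number. The refined series form an open subscheme. Over a boundary stratum, this subscheme is a disjoint union of products of spaces of aspects with prescribed vanishing orders.

We call a refined series on a chain \emph{regular} if each aspect is a smooth point, of the expected dimension, of its space over $\cM_{g(X_j),2}$, or over $\cM_{g(X_m),1}$ for the last component. Comparing the tangent space with the dimension bound, we see that the scheme of limit series is smooth at a regular series $\ell$, and that the smoothing parameters of the nodes are part of a coordinate system. This has three consequences.
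\begin{itemize}
\item The series $\ell$ lies in the closure of a unique component $\cG(\ell)$ of $\cG^\mu_n$.
\item We can smooth any subset of the nodes, or move the aspects in a connected family of regular aspects, without changing $\cG(\ell)$.
\item If $\ell$ moves over a subvariety of codimension $k$ of its boundary stratum, then the image of $\cG(\ell)$ has codimension at most $k$. Indeed, each node that we smooth increases the dimension of the image.
\end{itemize}

We use three kinds of elliptic components $(E,u,v,L)$, which we call \emph{links}. Let $\mu$ be the shape at $u$, with vanishing orders $a_i$, and write $L_a=\OO_E(au+(d-a)v)$.
\begin{itemize}
\item An \emph{empty link} $[\,]$ removes no box. Here $u-v$ is not torsion and $L$ is general.
\item A \emph{single link} $[\alpha]$ removes the corner $\alpha$ in row $i$. Here $u-v$ is not torsion and $L=L_{a_i}$.
\item A \emph{double link} $[\alpha\beta]$ removes the corners in rows $i<j$. Here $u-v$ has order $a_i-a_j$ and $L=L_{a_i}=L_{a_j}$. We require that, for every other row $l$, neither $a_l$ nor $a_l+1$ is congruent to $a_i$ modulo $a_i-a_j$.
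\end{itemize}
In each case, with $b_i$ as in \eqref{ab}, the space $V=\bigoplus_iH^0(L(-a_iu-b_iv))$ has exactly the required vanishing orders, and
\begin{equation}\label{split}
H^0\big(L(-a_iu-(b_i+1)v)\big)=0\quad\text{for all }i.
\end{equation}
By \eqref{split}, the flags in $V$ defined by $u$ and $v$ are opposite, so the decomposition of $V$ persists in any deformation. The space of aspects is thus locally the subscheme of the universal Picard variety defined by $L\cong L_{a_i}$, for the rows $i$ which lose a box. It is smooth of codimension $0$, $1$ or $2$, respectively. So all links are regular aspects.

\begin{lm}\label{moves}
Let $\ell$ be a regular series on a chain. The following replacements of two consecutive links do not change $\cG(\ell)$:
\[[\alpha][\beta]\leftrightarrow[\beta][\alpha],\qquad[\alpha][\beta]\leftrightarrow[\alpha\beta][\,],\qquad[\,][\alpha]\leftrightarrow[\alpha][\,].\]
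Here $\alpha$ and $\beta$ are corners of the shape at the beginning of the first link, and in the second replacement we assume that the double link exists.
\end{lm}

\begin{proof}
Smoothing the node between the two links gives a regular aspect $(G,u,v,L,V)$ of genus two. It again satisfies \eqref{split}, since a non-zero section would have a limit violating \eqref{split} on one of the two links. Aspects satisfying \eqref{split} are determined by $L$. They form an open subset of the locus $H$ of tuples $(G,u,v,L)$ for which the degree one bundle $L(-a_iu-b_iv)$ is effective for every row $i$ which loses a box. It is enough to show that $H$ is irreducible.

For one box, $H$ is a universal theta divisor. For two boxes, in rows $i<j$, put $e=a_i-a_j\geq2$. Then $H$ parametrizes the solutions of $x-y\sim e(u-v)$ with $x,y\in G$, and all its components have dimension at least $5$. The fibres of $H\rightarrow\cM_{2,2}$ are finite, except over the three-dimensional locus $e(u-v)\sim0$, where they are curves. So every component is dominant.

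The difference map $f\colon G\times G\rightarrow\mathrm{Pic}^0(G)$ has degree two and is branched along a curve $B$. The curve $[e]^{-1}B$ is reduced and numerically equivalent to $e^2B$, so it has a component different from $B$. The pullback of $f$ by $[e]\circ f$ is ramified over this component, and is therefore irreducible.
\end{proof}

If $\nu$ is a partition of $n$, then $\cG^\nu_n$ has a unique dominant component, and its general point is regular. This is known from \cite[Lemma 3.6]{EH89}. It also follows from \eqref{onebox} and Lemma \ref{moves}, since any two orders of removing the boxes are related by exchanges $[\alpha][\beta]\leftrightarrow[\beta][\alpha]$.

From now on $g,r,c$ are as in Theorem \ref{main}, and
\[n=g-1,\qquad\sigma=(r,r-1,\ldots,1,0),\qquad|\sigma|=n+c.\]
We fix $c$ pairs of corners $\alpha_j,\beta_j$ of $\sigma$. If $c\leq\frac{r}{200}-1$, they lie in the rows $i$ and $i+s$, where $i=\lceil\frac{r}{5}\rceil+j-1$ and $s=\lfloor\frac{r}{2}\rfloor+1$. Otherwise $c=1$, and we take $i=0$ and $s=r-1$. No other row is congruent to $i$ modulo $s$, so the double links $[\alpha_1\beta_1]\cdots[\alpha_c\beta_c]$ exist, with torsion of order $2s$. We fix them once and for all. They leave a partition $\nu$ of $n-c$.

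Attach to these links a general point of the dominant component of $\cG^\nu_{n-c}$. We denote by $\cG^*$ the component of $\cG^\sigma_n$ determined by this regular series. It is generically regular, of dimension $3n-2-c$, and its image has codimension $c$.

\begin{prop}\label{standard}
Assume $c\leq\frac{r}{200}-1$. Let $\ell$ be a regular series of shape $\sigma$ on a chain of genus $n$, made of single links followed by a curve $Y$ of genus $h=\lfloor\frac{g}{4}\rfloor$. Assume that the shape $\mu$ on $Y$ is a partition, and that the $Y$-aspect moves over a subvariety of codimension $c$ in $\cM_{h,1}$. Then $\cG(\ell)=\cG^*$.
\end{prop}

\begin{proof}
The chosen corners lie in rows $i$ with $\frac{r}{5}\leq i\leq\frac{4r}{5}$. A partition containing one of them has at least $(i+1)(r-i)\geq\frac{4r^2}{25}>h+c=|\mu|$ boxes. So all of them are removed by the single links.

By the first move of Lemma \ref{moves}, we may assume that the chain begins with $[\alpha_1][\beta_1]\cdots[\alpha_c][\beta_c]$. Using the other two moves, we make it begin with our fixed double links, followed by single and empty links and then by $Y$.

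The part of the chain after the double links has genus $n-c$ and shape $\nu$, and it moves in codimension $c$ in its stratum. We smooth all its nodes. By Lemma \ref{dominant}, we obtain a regular point of the dominant component of $\cG^\nu_{n-c}$. Hence $\cG(\ell)=\cG^*$.
\end{proof}

\section{Prym linear series}

Over the open subset of $\rr_g$ where $\widetilde{C}$ is of compact type, let $\cN$ be the scheme of crude limit $g^r_{2g-2}$'s on $\widetilde{C}$ whose norm is $\omega_C$, up to twists at the nodes. It is proper over this open subset.

Consider a point $[X\cup_pE,\OO_X,\eta_E]$ of $\Delta_1$, where $E$ is elliptic and $X$ is a smooth curve or a chain of genus $n$. Its double cover is $X\cup_p\widetilde{E}\cup_{p'}X'$, where $X'$ is a copy of $X$ and $p-p'$ has order two on $\widetilde{E}$. The next computation is adapted from \cite{Bud21}.

\begin{lm}\label{staircase}
Let $\mu$ and $\mu'$ be the shapes at $p\in X$ and $p'\in X'$ of a crude limit $g^r_{2g-2}$ on this cover. Then $|\mu|+|\mu'|\geq2|\sigma|$. If $|\mu|,|\mu'|\leq|\sigma|$ and $\mu_r\geq0$, then $\mu=\mu'=\sigma$, the series is refined at $p$ and $p'$, and its $\widetilde{E}$-aspect is uniquely determined.
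\end{lm}

\begin{proof}
Put $d=2g-2=2n$. The $\widetilde{E}$-aspect contains a non-zero section vanishing on $(d-a_i)p+(d-a'_{r-i})p'$. Hence $a_i+a'_{r-i}\geq d$, that is, $\mu_i+\mu'_{r-i}\geq r$. Summing over $i$ gives the inequality.

Under the additional assumptions all these are equalities. The $\widetilde{E}$-aspect is then spanned by sections with divisors $(d-a_i)p+a_ip'$, so all $a_i$ have the same parity. Thus $\mu_0>\cdots>\mu_r\geq0$, and $|\mu|=|\sigma|$ forces $\mu=\sigma=\mu'$.
\end{proof}

We denote by $\cR_{1,1}$ the irreducible curve parametrizing the triples $[E,p,\eta_E]$.

\begin{lm}\label{local}
Let $(X,p,\ell,E,\eta_E)$ be a point of $\cG^\sigma_n\times\cR_{1,1}$ with $\ell$ regular. Assume that every series of shape $\sigma$ on $X$ satisfies $V=H^0(L(-a_rp))$. Then $\cN$ has at most one point over $[X\cup_pE,\OO_X,\eta_E]$ with $X$-aspect $\ell$ and $\mu'=\sigma$. At this point, the tangent space of $\cN$ has dimension at most $3g-3-c$.
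\end{lm}

\begin{proof}
The norm condition determines the line bundle on $X'$ from the one on $X$. By assumption, this determines the $X'$-aspect, and Lemma \ref{staircase} determines the $\widetilde{E}$-aspect.

Now consider a first order deformation which fixes the curve and $\ell$. The same argument shows that it fixes the $X'$-aspect. It fixes the line bundle on $\widetilde{E}$, because the norm map of $\widetilde{E}\rightarrow E$ is \'etale. It also fixes the space of sections on $\widetilde{E}$, which its two opposite flags split into lines with prescribed divisors. Hence the tangent space of $\cN_{|\Delta_1}$ injects into that of $\cG^\sigma_n\times\cR_{1,1}$, which has dimension $3g-4-c$. Since $\Delta_1$ is a divisor, the bound follows.
\end{proof}

We are now ready to prove our main result. For a component $\cZ$ of $\cV^r_g$, let $Z\subseteq\cR_g$ be its image. Let $\cZ'\subseteq\cN$ be the closure of the locus of pairs $(L,V)$, where $L$ is general in $\cZ$ and $V\subseteq H^0(L)$ is any subspace of dimension $r+1$.

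\begin{proof}[Proof of Theorem \ref{main}]
We first assume $c\leq\frac{r}{200}-1$ and put $h=\lfloor\frac{g}{4}\rfloor$. Then
\[h\geq24(c+1)(r+2)\quad\text{and}\quad g\geq8c^2+14c+2,\]
so the results of the previous sections apply, in codimension at most $c$, to every genus that we use.

\emph{The codimension.} Let $\cZ$ be a component whose image $Z$ has codimension $k\leq c$. Let $T$ be a chain of $n-h$ elliptic curves with non-torsion differences $u_j-v_j$. We apply Proposition \ref{reach} to $E\cup_pT$, with $\eta$ non-trivial only on $E$. We obtain $[X\cup_pE,\OO_X,\eta_E]\in\overline{Z}$ for $X=T\cup Y$, where $Y$ is general in a subvariety of $\cM_{h,1}$ of codimension $k'\leq k$.

By \eqref{onebox} and Corollary \ref{bound}, every limit series of dimension $r$ on $X$ satisfies $|\mu|\leq n+k'$. By properness, $\cZ'$ has a point $z$ over our curve. Lemma \ref{staircase} gives $n+c\leq n+k'$, and so $k'=k=c$.

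\emph{Uniqueness.} All the inequalities above are now equalities, for every limit $g^r_{2g-2}$ on this double cover. Thus the components of $T$ are single links, and the $Y$-aspect is one of finitely many regular series, whose shape is a partition. In particular $\mu_r\geq0$. By Lemma \ref{staircase}, the fibre of $\cN$ through $z$ is finite and $z$ is refined, with $\mu=\mu'=\sigma$. Its restriction $\ell$ to $X$ is regular, and $\cG(\ell)=\cG^*$ by Proposition \ref{standard}.

Near $z$, restriction to $X$ maps $\cZ'_{|\Delta_1}$ quasi-finitely to the product of $\cR_{1,1}$ with the scheme of limit series of shape $\sigma$. The source has dimension at least $\dim Z-1=3g-4-c$, and the target is smooth of exactly this dimension. It follows that $\dim\cZ'=3g-3-c$, which gives the last sentence of the theorem. It also follows that $\cZ'_{|\Delta_1}$ dominates $\cG^*\times\cR_{1,1}$.

By Corollary \ref{bound}, Lemma \ref{local} applies at a general point of $\cG^*\times\cR_{1,1}$. The corresponding point of $\cN$ is therefore smooth, and it lies on $\cZ'$ for \emph{every} component $\cZ$ whose image has codimension $c$. So there is at most one such component.

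\emph{Existence.} For $c=0$ this is \cite{Ber87}. Let $c\geq1$ and $g_0=g+c$, and let $\cZ_0$ be the dominant component of $\cV^r_{g_0}$. By the case $c=0$, its boundary over $\Delta_1$ dominates the product of $\cR_{1,1}$ with the dominant component of $\cG^\sigma_{n+c}$.

Take a general point $(X,p,L,V)$ of $\cG^*$ and a general $q\in X$. Attach at $q$ a smooth curve $S$ of genus $c$, with a general aspect of shape $0$, and add the base divisor $cq$ to $(L,V)$. This gives a regular series of shape $\sigma$ on $X\cup_qS$. By Lemma \ref{dominant}, it lies in the closure of the dominant component of $\cG^\sigma_{n+c}$. Hence the closure of $\cZ_0$ in the relative Picard scheme has a point $y$ over $E\cup X\cup S$ with these line bundles on the first copy of $X\cup S$.

Intersect this closure with the boundary divisor where the node $q$ persists, and let $D$ be a component through $y$. It has dimension at least $3g_0-4$. Near $y$, the line bundle on the first copy of $S$, twisted to degree $c-1$, is not effective. The same holds on the second copy, where the line bundle is its Serre dual. So every limit series has non-positive shape on both copies of $S$, and the adjacent aspects have base divisors of order $c$ at the two points over $q$.

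Consider, near $y$, the map $D\rightarrow\rr_g$ which forgets $S$ and $q$. By Lemma \ref{staircase} and Corollary \ref{bound}, along the fibre through $y$ there are only finitely many possible line bundles on $X\cup\widetilde{E}\cup X'$. The remaining parameters are $q$, the pointed curve $S$ and a line bundle on $S$. This fibre thus has dimension at most $1+(3c-2)+c$, and the image of $D$ has dimension at least $3g-3-c$.

The image is not contained in $\Delta_1$. Otherwise, by Lemma \ref{staircase}, a subvariety of $\cM_{n,1}$ of codimension less than $c$ would carry series with $|\mu|\geq n+c$, contradicting Corollary \ref{bound}. So the general point of the image is a smooth Prym curve. After removing the base divisors, its cover has a line bundle $M$ with $\mathrm{Nm}(M)\cong\omega_C$ and $h^0(M)\geq r+1$. If $h^0(M)$ has the wrong parity, we replace $M$ by $M(\iota x-x)$, where $\iota$ is the covering involution and $x$ is general. This lowers $h^0$ by one, see \cite{Mum74}. We conclude that some component of $\cV^r_g$ has image of codimension at most $c$.

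\emph{The case $c=1$ and $r\geq3$.} The image of $\cV^r_g$ is a divisor by \cite{Wel85} and \cite{Bud24}, so only uniqueness and the last sentence of the theorem remain. In place of Corollary \ref{bound} and Proposition \ref{standard} we use \cite[Theorem 1.2]{EH89}. It says that no component of $\cG^\mu_n$ maps onto a divisor of $\cM_{n,1}$ if $|\mu|\geq n+2$, and that at most one does if $|\mu|=n+1$. For $\mu=\sigma$ this component must be $\cG^*$, which is generically regular. As in Corollary \ref{bound}, at the general point of a divisor all series with $|\mu|=n+1$ have $\mu_r\geq0$ and $V=H^0(L(-a_rp))$.

If $Z$ is a divisor, Proposition \ref{reach} with $T=E$ shows that, for every $[E,p,\eta_E]$, the closure of $Z$ cuts out a divisor on $\cM_{n,1}$. By Lemma \ref{staircase}, $\cZ'_{|\Delta_1}$ dominates $\cG^*\times\cR_{1,1}$. Lemma \ref{local} then gives $\dim\cZ'=3g-3-c$ and the uniqueness of $\cZ$, as before.
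\end{proof}

\end{document}
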